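\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\ep}{\epsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sfour}{\sigma^{[4]}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Eqn}[1]{Eq.~(\ref{#1})}

\title{Regulating infrared singularities in four dimensions at all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
At NLO, the integrals of Four Dimensional Regularization/Renormalization (FDR)
are in one-to-one correspondence with their dimensionally regulated
counterparts. I extend this correspondence to any number of loops and real
partons, in physical kinematics. The FDR mass has to be replaced by a weight
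that depends on a single ratio of determinants. Each contribution then becomes
absolutely convergent, and the IR logarithms cancel exactly when the dimensional
poles do. For two-jet observables at NNLO, this gives a regulator for all colour
structures on the massless four-dimensional phase space. I also show that a
common mass admits no such correspondence at two loops.
\end{abstract}

\section{Introduction}
Precise QCD predictions are sums of real and virtual terms that diverge
separately. The FDR approach~\cite{FDR} handles these divergences in four
dimensions, and regulates the IR ones by giving a small mass $\mu$ to loop
propagators and unresolved partons~\cite{FDRIR}. Its status was reviewed by
Pittau in~\cite{Pittau}. At NLO, FDR is equivalent to Dimensional Regularization
(DReg) term by term: each FDR integral follows from a suitably normalized Laurent
series by dropping the poles and identifying the DReg scale with
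$\mu$~\cite{Tod}. For NNLO IR singularities, Ref.~\cite{Pittau} gives an ansatz.

Since then, mass regulators of this type have reached NNLO for the $N_F$ part of
inclusive decay rates, in FDR~\cite{PP} and recently in Implicit
Regularization~\cite{IReg}. The relation with dimensional schemes has been studied
for the same colour structure~\cite{Four}. To my knowledge, the other colour
structures and the higher orders have not been treated. Methods based on loop-tree
duality~\cite{FDU,LU} follow a different route. They cancel the singularities
before integration, and do not assign values to the separate terms.

In this paper I construct a regulator for which the correspondence holds at every
order, for virtual, real and mixed terms, with initial- or final-state
singularities. It agrees with FDR at NLO. Beyond NLO it differs from a common
mass, and I prove that it must.

The idea is to read DReg as a Mellin transform and invert it. Mellin descriptions
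of dimensionally regulated Euclidean loop integrals are known, in terms of level
sets of the graph polynomial~\cite{Marcolli} and of momentum
cutoffs~\cite{Agarwala}. The Gram-determinant form of the phase space~\cite{GGH},
Hepp sectors~\cite{Hepp} and resolution of singularities~\cite{Atiyah,BM,VZ} are
also standard. What is new here is a single regulator for all real and virtual
terms, the proof that it converges and reproduces DReg in Minkowski space, and its
explicit NNLO form.

\section{The regulator}
I consider massless QCD in the Feynman gauge, with $d=4-2\ep$. The initial state
has momentum $P$, with $s=P^2>0$. It is either a colour-singlet source or a pair
of massless partons with fixed four-dimensional momenta. A \emph{contribution} is
\begin{equation}\label{sigma}
\sigma(\ep)=Z(\ep)\int d\Phi_n\;O\;A_L\,A_R^\ast .
\end{equation}
Here $A_L$ and $A_R$ are amputated diagrams with $\ell_L$ and $\ell_R$ loops and
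$n\ge2$ outgoing partons, summed over spins and colours. The Laurent polynomial
$Z$ collects the $\overline{\rm MS}$ counterterms, if any. The factor $O$ is the
characteristic function of a bin, defined by finitely many polynomial inequalities
among the scalar products. This covers total rates, JADE and Durham jet rates, and
bins of thrust or of the $C$ parameter.

I write $r=n-1$, $\ell=\ell_L+\ell_R$ and $\nu=\ell_L-\ell_R$. A single loop
integral, with any numerator, real masses and real external momenta, is included
as the case $r=0$. Units are such that $\mu_R^2e^{\gamma_E}=1$, and every loop or
final-state momentum is integrated with $\pi^\ep d^dq$. This is the
$\overline{\rm MS}$ normalization, up to a common factor equal to 1 at $\ep=0$.

\subsection{Virtual IR divergences}
Introduce a Schwinger parameter $\alpha_e$ for each of the $N$ lines of $A_L$ and
$A_R$ that lie in a loop. Since
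$\pi^\ep\!\int d^dq\,e^{i\alpha q^2}=i\pi^2(i\alpha)^{\ep-2}$, the loop
integrations give
\begin{equation}\label{schw}
e^{i\pi\nu\ep/2}\int_0^\infty d^N\!\alpha\;U^{\ep-K}\,\mathcal P\,e^{i\varphi},
\qquad U=\sum_T\prod_{e\notin T}\alpha_e .
\end{equation}
The sum runs over the spanning forests of the graph formed by these lines, and $K$
is an integer. The numerator $\mathcal P$ is a polynomial in the $\alpha_e$, the
external invariants and $\ep$. The real phase $\varphi$ is the stationary value of
$\sum_e\pm\alpha_e(q_e^2-m_e^2)$ with respect to the loop momenta, with the lower
sign for $A_R$.

The Feynman prescription supplies a factor $e^{-\eta\sum\alpha_e}$. As usual in
DReg, $\eta\to0$ and the phase-space integral are taken at sufficiently negative
$\re\ep$, and the result is then continued to $\ep=0$.

Apart from $\mathcal P$, the dimension enters only through $\cU^\ep$, where
$\cU=e^{i\pi\nu/2}U$. At one loop $U=\sum_e\alpha_e$, so that the FDR shift
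$q^2\to q^2-\mu^2$ in the denominators inserts $e^{-\mu^2\cU}$. The feature that I
keep at higher orders is that this weight depends on $U$ alone.

\subsection{Real IR divergences}
Split each outgoing momentum into a four-dimensional part $\tilde p_i$ and a
transverse part $\kappa_i$, and let $M_{ij}=\kappa_i\cdot\kappa_j$ for $i,j\le r$.
For $r$ vectors in $D$ Euclidean dimensions one has~\cite{Muirhead}
\begin{equation}\label{wishart}
\int\prod_{i=1}^rd^D\kappa_i\,F(M)=\frac{\pi^{rD/2}}{\Gamma_r(D/2)}
\int_{M>0}\!dM\,(\det M)^{\frac{D-r-1}{2}}F(M),\quad
\Gamma_r(z)=\pi^{\frac{r(r-1)}4}\prod_{j=0}^{r-1}\Gamma\big(z-\tfrac j2\big).
\end{equation}
With $D=-2\ep$, the phase space depends on $\ep$ only through
$(\det M)^{-\ep}/\Gamma_r(-\ep)$. As in FDR, the partons are massive in four
dimensions, $\tilde p_i^2=M_{ii}$, and the matrix elements are the massless ones
evaluated on the shifted products $\tilde p_i\cdot\tilde p_j-M_{ij}$. Here,
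however, the masses are integrated over.

The on-shell conditions fix the $M_{ii}$ and one more variable, on which they
depend linearly. What remains is a bounded region defined by polynomial
inequalities. The regulator will depend only on the ratio
\begin{equation}
X=\frac{U}{\det M},
\end{equation}
where $U=1$ if $\ell=0$, and $\det M=\Gamma_0=1$ if $r=0$.

\subsection{UV infinities}
A weight that suppresses large $X$ does not control the UV region. That region is
treated first, by partial integrations in the small Schwinger parameters. The
outcome, derived in Section~\ref{sec:conv}, is the following.

\begin{lemma}\label{lem:rep}
For every sufficiently large irrational $c$, there is a finite decomposition
\begin{equation}\label{rep}
\sigma(\ep)=\frac{e^{i\pi\nu\ep/2}}{\Gamma_r(-\ep)}\sum_aR_a(\ep)
\int_{D_a}f_a\,e^{i\varphi}\,X^\ep
\end{equation}
in which all integrals converge absolutely in a strip around $\re\ep=-c$. Each
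$D_a$ is a bounded semi-algebraic region. Each $f_a$ is independent of $\ep$, and
is a rational function times a power of $\det M$. The $R_a$ are rational
functions, with rational poles to the right of $-c$.
\end{lemma}

Call a function $k(\ep)$ \emph{admissible} if $k(0)=1$, if it is holomorphic in a
half-plane $\re\ep<\delta_0$ with $\delta_0>0$, and if it decreases faster than any
exponential of $|\im\ep|$, uniformly in vertical strips. An example is
$p(\ep)e^{a\ep^2}$, with $a>0$ and $p$ a polynomial such that $p(0)=1$. I define
the regulated contribution as
\begin{equation}\label{def}
\sfour(\lambda)=\sum_a\int_{D_a}f_a\,e^{i\varphi}\,w_a(\lambda X),\qquad
w_a(x)=\int_{\re\ep=-c}\frac{d\ep}{2\pi i}\,\frac{k(\ep)}{-\ep}\,
\frac{e^{i\pi\nu\ep/2}R_a(\ep)}{\Gamma_r(-\ep)}\,x^\ep .
\end{equation}
The parameter $\lambda>0$ plays the role of $\mu^{2j}$ at N$^j$LO. The same $k$,
$c$ and $\lambda$ are used for all contributions at a given order.

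The first expression in \Eqn{def} contains no $\ep$ and no IR subtraction. The
weights are functions of one variable and do not depend on the kinematics. They
all follow from the one with $R_a=1$, since a factor in $R_a$ acts as
\begin{equation}\label{ops}
\ep:\ \ w\to x\,\frac{dw}{dx},\qquad\qquad
\frac1{\ep-\ep_0}:\ \ w\to-\int_x^\infty\frac{dx'}{x'}
\Big(\frac{x}{x'}\Big)^{\ep_0}w(x').
\end{equation}

\section{Fundamental properties of the regulated integrals}
The main result consists of three properties.

\begin{theorem}\label{thm}
Let $\sigma$ be any contribution and let $k$ be admissible.
\begin{enumerate}
\item The integrals in \Eqn{def} converge absolutely for every $\lambda>0$.
\item Independently of the decomposition chosen in Lemma~\ref{lem:rep},
\begin{equation}\label{mellin}
\sfour(\lambda)=\int_{\re\ep=-c}\frac{d\ep}{2\pi i}\,
\frac{k(\ep)}{-\ep}\,\lambda^\ep\,\sigma(\ep).
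\end{equation}
\item The function $\sigma$ has finitely many poles in $-c<\re\ep<0$. Let $k$ have
zeros that cancel them, and write $k(\ep)\sigma(\ep)=\sum_jc_j\ep^j$. Then, for
some $\delta>0$,
\begin{equation}\label{corr}
\sfour(\lambda)=\sum_{j\ge0}c_{-j}\,\frac{L^j}{j!}+O(\lambda^\delta),
\qquad L=\ln\lambda,\quad\lambda\to0 .
\end{equation}
\end{enumerate}
\end{theorem}

Thus poles and logarithms determine each other, and the value of the polynomial at
$L=0$ is the DReg finite part. The polynomial $p$ can be chosen to provide the
required zeros and, at the same time, any finite number of Taylor coefficients of
$k$ at the origin. If the zeros are omitted, \Eqn{corr} acquires power divergences,
but its logarithmic part is unchanged.

\subsection{Convergence}\label{sec:conv}
\begin{proof}[Proof of Lemma~\ref{lem:rep}]
\emph{Sectors.} Divide the integral in \Eqn{schw} into the sectors
\[
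\alpha_1\le\dots\le\alpha_m\le1\le\alpha_{m+1}\le\dots\le\alpha_N,
\qquad 0\le m\le N,
\]
and their permutations. Set $\alpha_e=t_e\cdots t_m$ for $e\le m$, and
$\alpha_e=1/(y_{m+1}\cdots y_e)$ for $e>m$, with all $t_i,y_j\in(0,1]$. Let
$\ell_i$ be the number of loops formed by the lines $1,\dots,i$, and let
$h_j=\ell-\ell_{j-1}$. Since line $N$ lies in a loop, $h_j\ge1$.

Every spanning forest omits at least $\ell_i$ of the first $i$ lines, and at most
$h_j$ of the lines $j,\dots,N$. All these bounds are saturated by the forest built
by adding the lines in order, whenever they do not close a loop. Therefore
\begin{equation}\label{Ufact}
U=\prod_it_i^{\ell_i}\prod_jy_j^{-h_j}\;\widetilde U(t,y),
\end{equation}
where $\widetilde U$ is a polynomial with non-negative coefficients and constant
term 1.

Let $\mathcal G$ be the set of polynomials in $t$, $y$, the invariants and $\ep$,
divided by a power of $\widetilde U$. At fixed $\ep$, these functions are bounded.
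The sector integrand is
\begin{equation}\label{sector}
\prod_it_i^{\ell_i(\ep-K)}\prod_jy_j^{-h_j\ep-b}\;
g\,\widetilde U^\ep e^{i\varphi},\qquad g\in\mathcal G,
\end{equation}
for some fixed integer $b$.

\emph{The phase.} Although $\varphi$ is unbounded as $y\to0$, its $t$ derivatives
are bounded. Indeed, by stationarity,
$\partial\varphi/\partial\alpha_e=\pm(\hat q_e^2-m_e^2)$, where $\hat q_e$ is the
momentum of line $e$ at the stationary point. Kirchhoff's formula gives
\[
\hat q_e=\frac1U\sum_Tq_{e,T}\prod_{f\notin T}\alpha_f ,
\]
where $q_{e,T}$ is the momentum in line $e$ when the external momenta are routed
through $T$. By \Eqn{Ufact}, $\hat q_e^2\in\mathcal G$. Moreover, $t_i$ enters only
the parameters with $e\le i\le m$, and does so polynomially. Hence
$\partial\varphi/\partial t_i\in\mathcal G$, and
\begin{equation}\label{closed}
\frac{\partial}{\partial t_i}\big(g\,\widetilde U^\ep e^{i\varphi}\big)
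=g'\,\widetilde U^\ep e^{i\varphi},\qquad g'\in\mathcal G .
\end{equation}
The point is that differentiation does not increase $b$. The damping factor adds
only bounded terms of order $\eta$ to $g'$.

\emph{Tree propagators.} Any $r$ of the $n$ vectors $\kappa_i$ have Gram
determinant $\det M$, and their lengths are bounded. The eigenvalues of all these
Gram matrices are therefore at least $m_\ast=C\det M$, for some $C>0$. In the rest
frame of $P$, for $n\ge3$,
\[
2p_i\cdot p_j\ge\frac{|E_j\kappa_i-E_i\kappa_j|^2}{E_iE_j}\ge2m_\ast .
\]
This bounds from below every timelike denominator other than the constant $s$.

The spacelike denominators are $(p_a-p_I)^2$, where $p_a$ is incoming and $p_I$ is
the total momentum of a proper subset of the final state. Take $p_a$ along the
plus direction. Since $p_I^+\le p_a^+$ and $p_I^-\ge0$, one has
$-(p_a-p_I)^2\ge\kappa_I^2\ge m_\ast$. The product of all tree propagators is thus
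bounded by a fixed power of $1/\det M$.

\emph{Choice of $c$.} Take $c$ so large that, near $\re\ep=-c$, the powers of the
$y_j$ in \Eqn{sector} are positive and $(\det M)^{-\ep-(r+1)/2}$ compensates the
tree propagators. Only the $t_i$ with $\ell_i\ge1$ can then cause divergences. For
$\eta>0$ and large positive $\re\ep$, the loop integral converges, and one can use
\[
\int_0^1dt\,t^{z-1}G(t)=\frac{G(1)}z-\frac1z\int_0^1dt\,t^zG'(t).
\]
Repeat this in each $t_i$ as long as $\re z<0$ on the line $\re\ep=-c$. Each step
produces a factor $1/(\ell_i\ep+\text{integer})$, with its pole to the right of
that line. By \Eqn{closed}, no step affects the bound at small $y$.

The resulting formula continues the loop integral to a strip around $\re\ep=-c$.
There all terms, including the phase-space integration, converge absolutely and
uniformly in $\eta$, so that one can set $\eta=0$. Finally, recombine the monomials
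with $\widetilde U^\ep$ into $U^\ep$, and collect $Z$ and all rational dependence
on $\ep$ in the $R_a$.
\end{proof}

\subsection{Analytic continuation}
To take $\lambda\to0$ one needs a bound at large $|\im\ep|$, which must hold in the
presence of thresholds and of the cuts in $O$.

\begin{lemma}\label{lem:cont}
Each integral in \Eqn{rep} extends to a meromorphic function of $\ep$. In any
vertical strip it has finitely many poles, all rational, and it grows at most
polynomially as $|\im\ep|\to\infty$.
\end{lemma}

\begin{proof}
I use Hironaka's theorem in the following form~\cite{Atiyah,BM}. Given finitely
many non-zero real polynomials, there is a proper analytic change of variables,
invertible outside their zeros, that locally turns each of them and the Jacobian
into a monomial times a unit. A unit is an analytic function without zeros.

Apply this to the polynomials that define $D_a$, $X$, $\varphi$ and the real and
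imaginary parts of $f_a$. Include also the difference between the numerator and the
denominator of $\varphi$. Then, in each chart, one of their two monomials divides
the other~\cite[Lemma 4.7]{BM}. Hence either $\varphi$ is analytic, or it is
$x^{-m}$ times a unit, with a multi-index $m\ge0$, $m\ne0$. In the second case,
rescaling one coordinate with $m_i>0$ makes $\varphi=\pm x^{-m}$.

The closure of $D_a$ is compact, and in each chart $D_a$ is a union of orthants. A
partition of unity therefore gives finitely many terms of the form
\begin{equation}
\int_{x_i>0}dx\,\prod_ix_i^{A_i+B_i\ep}\;u(x)^\ep\,\psi(x)\,e^{i\varphi}.
\end{equation}
Here $A_i$ and $B_i$ are rational, $u>0$ is a unit, and $\psi$ is smooth with
compact support. Absolute convergence implies $A_i+B_i\re\ep>-1$ in the initial
strip, so the partial integrations below have no boundary terms.

If $\varphi$ is analytic, absorb $e^{i\varphi}$ in $\psi$ and integrate by parts in
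each $x_i$ with $B_i\neq0$. Every step raises the exponent by one, at the price of
a factor $1/(A_i+B_i\ep+\text{integer})$ and of a polynomial in $\ep$.

If $\varphi=\pm x^{-m}$, choose $i$ with $m_i>0$ and use
\[
e^{i\varphi}=\pm\frac{i}{m_i}\,x^m\,x_i\frac{\partial}{\partial x_i}e^{i\varphi}.
\]
Each partial integration now multiplies the integrand by $x^m$ and a polynomial in
$\ep$, and gives no pole. The exponents of all variables with $m_j>0$ can thus be
raised at will. The phase does not depend on the other variables, which are treated
as before.

In both cases, finitely many steps give convergence in any prescribed vertical
strip. Since $|u^\ep|=u^{\re\ep}$, the growth is polynomial.
\end{proof}

\subsection{The limit $\lambda\to0$}
\begin{proof}[Proof of Theorem~\ref{thm}]
On $\re\ep=-c$, the factor $e^{i\pi\nu\ep/2}R_a/\Gamma_r(-\ep)$ grows at most
exponentially. Admissibility then gives $|w_a(x)|\le C'x^{-c}$. The integrand in
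\Eqn{def} is bounded by $C'\lambda^{-c}|f_a|X^{-c}$, which is integrable by
Lemma~\ref{lem:rep}. This proves the first property. The same bound allows one to
interchange the two integrations, which proves the second.

By Lemma~\ref{lem:cont}, $\sigma$ is meromorphic and exponentially bounded in
vertical strips. Choose $0<\delta<\delta_0$ below its first positive pole, and move
the contour in \Eqn{mellin} to $\re\ep=\delta$. The new integral is
$O(\lambda^\delta)$. The only pole crossed is at the origin, and it contributes
\[
\operatorname*{Res}_{\ep=0}\frac{k(\ep)\,e^{\ep L}\,\sigma(\ep)}{\ep}
=\sum_{j\ge0}c_{-j}\frac{L^j}{j!}.\qedhere
\]
\end{proof}

\section{Results}
\subsection{Cancellation of the IR singularities at all orders}
\begin{corollary}\label{cor}
Let $\sigma_{\rm tot}(\ep)$ be the sum of all contributions to a bin at a given
order, UV counterterms included. Let $k$ cancel their poles in $-c<\re\ep<0$. Then
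$\sfour_{\rm tot}(\lambda)$ has a finite limit as $\lambda\to0$ if and only if
$\sigma_{\rm tot}$ is regular at $\ep=0$. In that case
\begin{equation}
\sfour_{\rm tot}(\lambda)=\sigma_{\rm tot}(0)+O(\lambda^\delta).
\end{equation}
\end{corollary}

\begin{proof}
Sum \Eqn{corr} over the contributions. Since $k(0)=1$, the polynomial in $L$ is
constant exactly when $\sigma_{\rm tot}$ has no pole, and the constant is then
$\sigma_{\rm tot}(0)$.
\end{proof}

For a colour-singlet initial state and an IR safe bin, regularity at $\ep=0$ is the
KLN theorem~\cite{KLN}. It has been verified explicitly for two jets at
NNLO~\cite{twojet}. The limit is then the $\overline{\rm MS}$ prediction, with all
colour structures, and no soft or collinear counterterm has to be integrated. For
incoming partons, the logarithms left in the sum are the image under \Eqn{corr} of
the poles that mass factorization removes.

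\Eqn{mellin} is linear and holds at finite $\lambda$. So every linear identity
among DReg contributions is satisfied exactly before the regulator is removed.
This includes shift invariance, numerator/denominator cancellations, Ward
identities and cutting equations. Coefficients that depend on $\ep$ act as in
\Eqn{ops}.

\subsection{Massless phase space and the NLO case}
For a colour-singlet decay into at most four partons, the mass matrix can be
avoided. Apply \Eqn{wishart} to the full spatial momenta in the rest frame, with
$D=3-2\ep$ and Gram matrix $G_{ij}=\vec p_i\cdot\vec p_j$. For $r\le3$ this gives
\begin{equation}\label{gram}
d\Phi_n^{(d)}=d\Phi_n^{(4)}\,(\det G)^{-\ep}\,
\frac{\Gamma_r(3/2)}{\Gamma_r(3/2-\ep)},
\end{equation}
where $d\Phi_n^{(4)}$ is the ordinary massless phase space, integrated over the
overall orientation. All the proofs above go through with $\kappa_i\to\vec p_i$ and
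$M\to G$.

For $n=2,3,4$, the determinant equals $s/4$, $s^2Y/4$ and $\Delta^2$, respectively,
where
\[
Y=\frac{s_{12}s_{13}s_{23}}{s^3},\qquad
\Delta=|\vec p_1\cdot(\vec p_2\times\vec p_3)| .
\]
Let $B(\ep)=(s/4)^{-\ep}\,\Gamma(3/2)/\Gamma(3/2-\ep)$ be the factor in \Eqn{gram}
for $n=2$. By the duplication formula, the factors for $n=3$ and $n=4$ are
\begin{equation}\label{factors}
B(\ep)\,\frac{(sY)^{-\ep}}{\Gamma(1-\ep)}\qquad\text{and}\qquad
B(\ep)\,\frac{(16\Delta^2/s)^{-\ep}}{\Gamma(1-2\ep)} .
\end{equation}
At N$^j$LO, with $j=1,2$, I take
\begin{equation}\label{kernel}
\lambda=\mu^{2j},\qquad
k(\ep)=\frac{\Gamma(1-j\ep)}{B(\ep)}\;p(\ep)\,e^{a\ep^2}.
\end{equation}
The last two factors act in the same way on all contributions: $e^{a\ep^2}$ is a
Gaussian average over $\ln\lambda$, and $p$ acts as $p(\lambda\,d/d\lambda)$. Below
I quote the weights before these two operations, and for $R_a=1$.

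At NLO, the Mellin inverses of $\Gamma(-\ep)$ and $-1/\ep$ give
\begin{equation}\label{nlo}
w_{\rm V}=e^{-\mu^2\cU},\qquad w_{\rm R}=\theta(sY-\mu^2).
\end{equation}
The first is the FDR mass. The second is the small-$\mu$ form of the FDR phase
space, because three partons of mass $\mu$ obey
$s_{12}s_{13}s_{23}\ge\mu^2(s-\mu^2)^2$. \Eqn{corr}, with the normalization
$\Gamma(1-\ep)$, is then the NLO rule of~\cite{Pittau,Tod}.

\subsection{Two jets at NNLO}
For $j=2$, Eqs.~(\ref{factors}) and (\ref{kernel}) give the following Mellin
kernels for the double-virtual, real-virtual and double-real terms:
\[
2\,\Gamma(-2\ep)\,(\mu^4\cU)^\ep,\qquad
\frac{\Gamma(\frac12-\ep)}{-\ep\sqrt\pi}\Big(\frac{\mu^4\cU}{4sY}\Big)^\ep,\qquad
\frac1{-\ep}\Big(\frac{\mu^4s}{16\Delta^2}\Big)^\ep .
\]
Their inverses are elementary:
\begin{equation}\label{nnlo}
w_{\rm VV}=\exp\big(-\mu^2\sqrt{\cU}\big),\qquad
w_{\rm RV}=\operatorname{erfc}\Big(\mu^2\sqrt{\frac{\cU}{4sY}}\Big),\qquad
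w_{\rm RR}=\theta\big(4\Delta-\mu^2\sqrt s\big).
\end{equation}
For a counterterm diagram, $\cU$ is that of the remaining loops.

\Eqn{nnlo} takes the place of the NNLO ansatz of~\cite{Pittau}. One cut on a triple
product regulates all single and double unresolved limits of the four-parton final
state. By Corollary~\ref{cor}, the three terms add up to the NNLO result for any IR
safe bin. The $O(\ep)$ parts of the matrix elements enter through \Eqn{ops}.

The weights can be checked without using the theorem. Consider independent soft
emissions, each with real density $dk_T^2/k_T^2$ for $k_T<1$ and virtual density
$-d\alpha/\alpha$ for $\alpha>1$. Take Euclidean loops, $\cU=U$, and put
$z=-\ln\mu^2$. In the soft limit, $sY=k_T^2$ and
$4\Delta=2\sqrt s\,k_{T1}k_{T2}|\sin\phi|$, where $\phi$ is the relative azimuth.
\Eqn{nlo} gives $z-(z-\gamma_E)=\gamma_E$ for one emission, so two emissions must
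give $\gamma_E^2$.

Let $\omega$ be half the sum of the two logarithmic variables, each of which is
$-\ln k_T^2$ or $\ln\alpha$. The measure is $4\omega\,d\omega$. Each weight in
\Eqn{nnlo} is the probability that $\omega<z+\xi$, with $\xi$ as follows.
\begin{center}
\begin{tabular}{c|cccc}
 & $\xi$ & density & mean & variance\\ \hline
RR & $\ln(2|\sin\phi|)$ & uniform in $\phi$ & $0$ & $\pi^2/12$\\
RV & $\ln(2|v|)$ & $e^{-v^2}/\sqrt\pi$ & $-\gamma_E/2$ & $\pi^2/8$\\
VV & $\ln v$ & $e^{-v}$, $v>0$ & $-\gamma_E$ & $\pi^2/6$
\end{tabular}
\end{center}
Up to powers of $\mu$, each integral equals $2\langle(z+\xi)^2\rangle$. Hence, as
required,
\[
{\rm RR}-2\,{\rm RV}+{\rm VV}
=2\Big[z^2-2\big(z-\tfrac{\gamma_E}2\big)^2+(z-\gamma_E)^2\Big]
+2\pi^2\Big[\tfrac1{12}-\tfrac14+\tfrac16\Big]=\gamma_E^2 .
\]

As an example beyond the $N_F$ part, consider the $C_F^2$ term of $H\to b\bar b$ at
$\mu_R=M_H$. Choose $p$ such that also $k(\ep)B(\ep)=1+O(\ep^5)$. Inserting the
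Laurent coefficients of~\cite[Eqs.~(2.12)--(2.14), $n_\ep=0$]{Four} in \Eqn{corr}
gives, in units of the Born width times $(\alpha_s C_F/4\pi)^2$,
\begin{align*}
{\rm VV}&=\tfrac13L^4+4L^3+\big(17-\tfrac{14}3\pi^2\big)L^2
+\big(\tfrac{109}2-12\pi^2-\tfrac{184}3\zeta_3\big)L\\
&\quad+128-\tfrac{40}3\pi^2+\tfrac{137}{45}\pi^4-116\zeta_3,\\
{\rm RV}&=-\tfrac23L^4-8L^3-\big(73-\tfrac{32}3\pi^2\big)L^2
-\big(524-46\pi^2-\tfrac{848}3\zeta_3\big)L\\
&\quad-1879+170\pi^2-\tfrac{38}9\pi^4+624\zeta_3,\\
{\rm RR}&=\tfrac13L^4+4L^3+\big(56-6\pi^2\big)L^2
+\big(\tfrac{939}2-34\pi^2-\tfrac{664}3\zeta_3\big)L\\
&\quad+\tfrac{7695}4-\tfrac{488}3\pi^2+\tfrac{53}{45}\pi^4-544\zeta_3 .
\end{align*}
These are the asymptotic values of the separate four-dimensional integrals. They
follow from the theorem, and I have not recomputed them independently. Their sum is
the known result $\frac{691}4-6\pi^2-36\zeta_3$.

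\subsection{A common mass vs the determinant}
The departure from FDR at two loops cannot be avoided.

\begin{proposition}\label{nogo}
Suppose that a regulator agrees with FDR at one loop, and that it integrates a
product of independent one-loop integrands to the product of their integrals. Then
its two-loop values are not determined by the DReg ones, even if these are known
for all $\ep$.
\end{proposition}

\begin{proof}
Let $\tau(Q^2)$ be $-Q^2$ times the massless scalar triangle with two lightlike
legs and a third leg of virtuality $-Q^2<0$. It is UV finite. In DReg,
$\tau=C(\ep)(Q^2)^{-\ep}$ by dimensional analysis. The two-loop combination
\[
\tau(e^x)\,\tau(e^{-x})-\tau(1)^2
\]
therefore vanishes for all $\ep$ and $x$. In FDR,
$\tau=\frac{i\pi^2}2\ln^2(\mu^2/Q^2)$~\cite{FDRIR,Pittau}, and the same combination
equals $\frac{\pi^4}4x^2\,(2\ln^2\mu^2-x^2)$. This depends on $x$, even at $\mu=1$.
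\end{proof}

A common mass satisfies both hypotheses. The regulator in \Eqn{def} gives up the
second one, since it depends on $U_1U_2$ for a product of two loops. Unitarity is
retained through the cutting equations, all terms of which receive the same kernel.

The next result shows that $U$ is the only possible variable. Consider a graph
whose lines all lie in loops, with vanishing external momenta, masses $m_e>0$ and
arbitrary powers of the propagators. In its Euclidean Schwinger representation,
replace $U^\ep$ by a $C^1$ weight $W(\alpha)$ that does not depend on the masses or
on the powers. Assume that $W$ and $\nabla W$ are bounded by powers of $\alpha_e$
and $1/\alpha_e$.

\begin{proposition}
If $W$ preserves all the linear relations with $\ep$-independent coefficients among
these DReg integrals, then $W$ is a function of $U$.
\end{proposition}

\begin{proof}
The vector field $v=(\partial_iU)\,\partial_j-(\partial_jU)\,\partial_i$ has zero
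divergence and annihilates $U$. Take $g=\prod_e\alpha_e^{J}e^{-m_e^2\alpha_e}$, with
$J$ a large integer. Then $\int d^N\!\alpha\,U^{\ep-2}\,v(g)=0$. Since $v(g)$ is a
polynomial times $e^{-\sum m_e^2\alpha_e}$, this is a relation of the stated kind.
If $W$ preserves it, then
\[
0=\int d^N\!\alpha\,U^{-2}\,W\,v(g)=-\int d^N\!\alpha\,U^{-2}\,g\,v(W)
\]
for all masses. By uniqueness of the Laplace transform, $v(W)=0$ for all $i$ and
$j$, so that $\nabla W$ is parallel to $\nabla U$. By homogeneity, each level set of
$U$ in the positive orthant is homeomorphic to an open simplex. It is therefore
connected, and $W$ is constant on it.
\end{proof}

The weight of a common mass, $e^{-\mu^2\sum\alpha_e}$, is a function of $U$ only at
one loop.

\section{Outlook}
The correspondence between DReg and a four-dimensional IR regulator is not
restricted to NLO. With a weight on $U/\det M$ in place of the mass, it holds for
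any number of loops and real partons. For two jets at NNLO, the weights are an
exponential, an error function and a sharp cut.

The result has limitations. The cancellation of the logarithms is shown to be
equivalent to that of the DReg poles, so this is not a new proof of the KLN
theorem. Unlike in FDR, UV counterterms are still needed, and they enter through
the weights. With more than four outgoing partons, or with observables that refer
to the beam axis, the construction given here includes an integration over the mass
matrix. Finally, Proposition~\ref{nogo} excludes only a term-by-term correspondence
for a common mass. It does not decide whether the ansatz of~\cite{Pittau} gives the
correct sum.

A numerical study of \Eqn{nnlo} and of its power corrections remains to be done. It
would also be useful to turn the slicing described here into a local subtraction,
as was done for FDR at NLO.

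\end{document}
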